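# HPD-invariance of the Tate conjecture without the HPD theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada proved that the Tate conjecture is invariant under homological projective duality (HPD). His proof combines Kuznetsov's main theorem on HPD with Thomason's K-theoretic criterion for the Tate conjecture. We give a short proof from the definition of HPD that quotes neither result. Two explicit correspondences identify the groups of Tate classes modulo algebraic classes on the two linear sections with the same group on one family of hyperplane sections.

## 1. Introduction

### The theorem

Let $k=\mathbb F_q$ and let $\ell\nmid q$ be a prime. A *variety* is a smooth projective $k$-scheme, possibly disconnected or empty. Functors on complexes are derived. For a variety $Z$, put
$$H(Z)=\bigoplus_i H^{2i}(Z_{\bar k},\mathbb Q_\ell(i)),\qquad D(Z)=\frac{H(Z)^{\mathrm{Gal}(\bar k/k)}}{\mathbb Q_\ell\text{-span of the classes of cycles on }Z}.$$
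The Tate conjecture $T(Z)$ says that $D(Z)=0$.

Let $X$ be a variety with a line bundle $\mathcal O_X(1)$ defining a morphism $X\to\mathbb P(V)$, where $V^*=H^0(X,\mathcal O_X(1))$. Fix a Lefschetz decomposition, that is, a semiorthogonal decomposition
$$\operatorname{perf}(X)=\langle \mathcal A_0,\mathcal A_1(1),\dots,\mathcal A_{m-1}(m-1)\rangle$$
with $\mathcal A_0\supseteq\dots\supseteq\mathcal A_{m-1}$ admissible.

Put $P=\mathbb P(V^*)$, and let $\iota:\mathcal H\hookrightarrow X\times P$ be the universal hyperplane section. It is a projective bundle over $X$, hence a variety. For $j\ge1$ put $\mathcal B_j=\mathcal A_j(j)\boxtimes\operatorname{perf}(P)$. The functor $\iota^*$ is fully faithful on $\mathcal B_j$, because $\mathcal H$ is a divisor of type $(1,1)$ and $R\mathrm{Hom}(\mathcal A_j(j),\mathcal A_j(j-1))=0$.

**Definition** ([K1, Def. 6.1]). A variety $Y$ over $P$ is *HP-dual* to $X$ if there is a kernel $\mathcal E\in D^b(\operatorname{coh}(Y\times_P\mathcal H))$ whose Fourier–Mukai functor $\Phi$ is fully faithful and gives a semiorthogonal decomposition
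$$\operatorname{perf}(\mathcal H)=\langle\Phi\operatorname{perf}(Y),\ \iota^*\mathcal B_1,\dots,\iota^*\mathcal B_{m-1}\rangle.\tag{1}$$

Requiring $Y$ to be smooth is no restriction. If $D^b(\operatorname{coh}Y)$ embeds in $\operatorname{perf}(\mathcal H)$, then every skyscraper sheaf on $Y$ has bounded self-Ext, so $Y$ is regular.

For a subspace $L\subseteq V^*$ of dimension $r$, put
$$P_L=\mathbb P(L),\qquad X_L=X\times_{\mathbb P(V)}\mathbb P(L^\perp).$$
For a scheme $Z$ over $P$, such as $Y$ or $\mathcal H$, put $Z_L=Z\times_PP_L$.

*We assume throughout that $X_L$ and $Y_L$ are smooth of the expected dimension*, that is, of pure codimension $r$ in $X$ and $\dim L^\perp$ in $Y$ respectively.

For a dg category $\mathcal A$, Tabuada's condition $T_{\rm nc}(\mathcal A)$ is
$$\mathrm{Hom}\big(\mathbb Z/\ell^\infty,\ \pi_{-1}L_{KU}K(\mathcal A\otimes_k\mathbb F_{q^n})\big)=0\quad\text{for all }n\ge1 .$$
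Subcategories of $\operatorname{perf}(Z)$ carry the induced dg enhancement.

**Theorem A** (the main theorem of [T1]). *If $T_{\rm nc}(\mathcal A_0)$ holds, then $T(X_L)\Leftrightarrow T(Y_L)$.*

### Previous proofs

The proof in [T1], repeated in [T2], is the simplest I know of. It rests on two substantial theorems.

- **Kuznetsov's HPD theorem** [K1, Thm. 6.3]. This builds a dual Lefschetz decomposition of $\operatorname{perf}(Y)$ from the primitive parts of $\mathcal A_0$. It also gives decompositions of $\operatorname{perf}(X_L)$ and $\operatorname{perf}(Y_L)$ with a common component.
- **Thomason's criterion** [Tn2]. This translates between the Tate conjecture and $T_{\rm nc}$. It is applied in both directions to both linear sections.

Tabuada joins the two by the theory of additive invariants of dg categories. Lin [L] obtains the analogue for the Hodge conjecture by a similar additivity argument.

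Thomas [Th], for rectangular decompositions, and Jiang–Leung–Xie [JLX], in general, gave more direct proofs of Kuznetsov's theorem. They first embed both categories in $\operatorname{perf}(\mathcal H_L)$. The main work is then a long sequence of mutations, the "chess game", which proves full faithfulness and generation.

### What is new

For the Tate conjecture one can stop before the first mutation. Every correspondence that factors through $X\times P_L$ acts as zero on $D$ once $T(X)$ holds. So there is no need to match the components coming from $X$, or to find a common component. We prove the following directly.

**Theorem B.** *If $T(X)$ holds and $L\neq0$, then algebraic correspondences induce isomorphisms*
$$D(X_L)\xrightarrow{\ \sim\ }D(\mathcal H_L)\xleftarrow{\ \sim\ }D(Y_L).$$

The proof occupies §§2–4. It uses no decomposition of $\operatorname{perf}(Y)$, $\operatorname{perf}(X_L)$ or $\operatorname{perf}(Y_L)$, no dg enhancements, and no higher K-theory. K-theory spectra enter the proof of Theorem A only because its hypothesis is phrased in terms of them. In §5 we check that this hypothesis implies $T(X)$.

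The individual tools are known:

- The action of kernels on cohomology goes back to Mukai. Lin [L, §3] uses it for the Hodge conjecture.
- Proposition 1 is the Cayley trick; see [J, Thm. 3.1] for Chow groups.
- Lemma 2 is an easy case of Kuznetsov's base change [K2], which is also the source of the idea of applying base change to the diagonal.
- Lemma 4 is, after additivity, one direction of Thomason's criterion.

We prove Proposition 1 and Lemmas 2 and 4 below.

## 2. Kernels act on $D$

Pullback, pushforward and cup product with algebraic classes are Galois-equivariant and preserve algebraic classes. They therefore act on $D$. In particular, for varieties $Z,W$, a kernel $\mathcal F\in\operatorname{perf}(Z\times W)$ induces
$$[\mathcal F]:D(Z)\to D(W),\qquad \gamma\mapsto \mathrm{pr}_{W*}\big(\mathrm{ch}(\mathcal F)\cdot\mathrm{pr}_Z^*(\mathrm{td}(Z)\,\gamma)\big).$$
This map depends only on the class of $\mathcal F$ in $K_0(Z\times W)$, and it is additive in that class. Write $\circ$ for convolution of kernels. Grothendieck–Riemann–Roch gives, as in [H, §5.2],
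$$[\mathcal G\circ\mathcal F]=[\mathcal G][\mathcal F],\qquad[\mathcal O_\Delta]=\mathrm{id}.\tag{2}$$

In §§3–4 we assume $T(X)$ and $r\ge1$. The projective bundle formula then gives $D(X\times P_L)=0$.

## 3. The section $X_L$

Let $s_1,\dots,s_r$ be a basis of $L$. Then $\mathcal H_L\subset X\times P_L$ has equation $\sum t_as_a(x)=0$. At a point of $\mathcal H_L$ with $x\notin X_L$, the derivative of this equation along $P_L$ is nonzero. If $x\in X_L$, the derivative along $X$ is nonzero, since the $ds_a(x)$ are independent. So $\mathcal H_L$ is a smooth divisor.

Consider the natural maps
$$X_L\xleftarrow{\ p\ }X_L\times P_L\xrightarrow{\ e\ }\mathcal H_L\xrightarrow{\ \pi\ }X .$$

**Proposition 1.** *The map $\alpha=e_*p^*:D(X_L)\to D(\mathcal H_L)$ is an isomorphism.*

*Proof.* Put $\beta=p_*e^*$, and let $h$ be the hyperplane class of $P_L$. The normal bundle $N$ of $e$ fits into an exact sequence
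$$0\to N\to\mathcal O(1,0)^{\oplus r}\to\mathcal O(1,1)\to0 .$$
On a fibre of $p$ we get $c(N)=(1+h)^{-1}$, so $p_*c_{r-1}(N)=(-1)^{r-1}$. The self-intersection formula gives
$$\beta\alpha=(-1)^{r-1}\,\mathrm{id}\tag{3}$$
on cohomology in every degree. Hence $\alpha$ is injective on $D$.

The fibre of $\pi$ is $P_L=\mathbb P^{r-1}$ over $X_L$, and a hyperplane in $P_L$ elsewhere. By proper base change, the truncation triangle separating off the top degree of $R\pi_*\mathbb Q_\ell$ is
$$\bigoplus_{a=0}^{r-2}\mathbb Q_\ell(-a)[-2a]\xrightarrow{\ (h^a)\ }R\pi_*\mathbb Q_\ell\longrightarrow\mathbb Q_{\ell,X_L}(1-r)[2-2r].$$
The second arrow restricts to $X_L\times P_L$ and integrates over $P_L$, so it induces $\beta$ on cohomology. By (3), $\beta$ is surjective in every degree. The long exact sequence therefore yields a Galois-equivariant exact sequence
$$0\to H(X)^{\oplus(r-1)}\xrightarrow{\ \sum h^a\pi^*\ }H(\mathcal H_L)\xrightarrow{\ \beta\ }H(X_L)\to0 .$$

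Let $\gamma\in H(\mathcal H_L)$ be Galois-invariant. By (3) and exactness,
$$\gamma-(-1)^{r-1}\alpha\beta\gamma=\sum_a h^a\pi^*\xi_a$$
for unique classes $\xi_a\in H(X)$. They are invariant by uniqueness, hence algebraic by $T(X)$. So $\alpha$ is surjective on $D$. ∎

## 4. The section $Y_L$

Write (1) uniformly as $\langle F_0\mathcal B_0,\dots,F_{m-1}\mathcal B_{m-1}\rangle$ with $\mathcal B_j\subseteq\operatorname{perf}(Z_j)$, where
$$(Z_0,\mathcal B_0,F_0)=(Y,\operatorname{perf}(Y),\Phi),\qquad (Z_j,F_j)=(X\times P,\iota^*)\ \text{ for }j\ge1 .$$

Let $\kappa$ denote the Koszul complex of the linear equations of $P_L\subseteq P$, and also its pullbacks. For $Z=Y$, $\mathcal H$ or $X\times P$, the inclusion $u:Z_L\hookrightarrow Z$ has the expected codimension, so $u_*u^*=-\otimes\kappa$. Each $\mathcal B_j$ is stable under $-\otimes\kappa$.

Each $F_j$ restricts to a Fourier–Mukai functor $F_{j,L}$ with a kernel $\mathcal E_j\in\operatorname{perf}(Z_{j,L}\times\mathcal H_L)$:

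- For $j\ge1$, it is pullback along $\mathcal H_L\hookrightarrow X\times P_L$.
- For $j=0$, pull $\mathcal E$ back from $Q=Y\times_P\mathcal H$ to $Q_L$, and push it forward to $Y_L\times\mathcal H_L$.

If $X$ is geometrically connected, then $\mathcal H\to P$ and hence $Q\to Y$ are flat, so $\kappa$ also resolves $\mathcal O_{Q_L}$. Otherwise take $Q_L$ to be the derived fibre product, whose structure sheaf is $\kappa$ by definition. In either case $\mathcal E_0$ is bounded and coherent, hence perfect.

Base change and the projection formula give isomorphisms
$$u^*F_j\simeq F_{j,L}u^*,\qquad F_ju_*\simeq u_*F_{j,L},\tag{4}$$
which correspond to each other under adjunction.

**Lemma 2.** *Let $S$ be a variety, and consider the functors*
$$\mathcal E_j\circ-\ :\ \operatorname{perf}(S\times Z_{j,L})\to\operatorname{perf}(S\times\mathcal H_L),\qquad 0\le j\le m-1.$$
*The functor with $j=0$ is fully faithful. The images of all these functors together generate $\operatorname{perf}(S\times\mathcal H_L)$ under shifts and cones.*

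*Proof.* For $b\in\mathcal B_i$ and $c\in\mathcal B_j$, adjunction and (4) give
$$R\mathrm{Hom}(F_{i,L}u^*b,\ F_{j,L}u^*c)=R\mathrm{Hom}(F_ib,\ F_j(c\otimes\kappa)).$$
For $i>j$ this vanishes by (1). For $i=j$ it equals $R\mathrm{Hom}(b,c\otimes\kappa)=R\mathrm{Hom}(u^*b,u^*c)$, and the identification is the map induced by $F_{j,L}$.

The functor $\mathcal E_j\circ-$ sends $s\boxtimes u^*b$ to $s\boxtimes F_{j,L}u^*b\simeq s\boxtimes u^*F_jb$. Let $\mathcal B_j^S$ be the thick subcategory generated by the objects $s\boxtimes u^*b$, with $s\in\operatorname{perf}(S)$ and $b\in\mathcal B_j$. By the computation above and the Künneth formula, $\mathcal E_j\circ-$ is fully faithful on $\mathcal B_j^S$, and the images $\mathcal E_j\circ\mathcal B_j^S$ are semiorthogonal.

These images are idempotent complete, since the $\mathcal B_j^S$ are. The triangulated subcategory $\mathcal T$ they generate is therefore thick. Indeed, semiorthogonal components are functorial, so an idempotent of an object of $\mathcal T$ splits componentwise.

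A thick subcategory of perfect complexes on a variety is the whole category as soon as it contains all powers of an ample line bundle [O, Thm. 4]. This applies to $\mathcal B_0^S$, which proves the first claim. It also applies to $\mathcal T$, which by (1) contains $s\boxtimes u^*c$ for all $s\in\operatorname{perf}(S)$ and $c\in\operatorname{perf}(\mathcal H)$. This proves the second claim. ∎

**Proposition 3.** *The map $[\mathcal E_0]:D(Y_L)\to D(\mathcal H_L)$ is an isomorphism.*

*Proof.* Apply Lemma 2 with $S=Y_L$. By Grothendieck duality, the fully faithful functor $\mathcal E_0\circ-$ has right adjoint $\mathcal R\circ-$, where $\mathcal R$ is the transpose of $\mathcal E_0^\vee\otimes\omega_{Y_L}[\dim Y_L]$. The unit of adjunction at the diagonal is an isomorphism $\mathcal O_\Delta\simeq\mathcal R\circ\mathcal E_0$. By (2), $[\mathcal R][\mathcal E_0]=\mathrm{id}$, so $[\mathcal E_0]$ is injective.

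Now apply Lemma 2 with $S=\mathcal H_L$. In $K_0(\mathcal H_L\times\mathcal H_L)$ we can write
$$\mathcal O_\Delta=\sum_j\mathcal E_j\circ\mathcal M_j,\qquad \mathcal M_j\in\operatorname{perf}(\mathcal H_L\times Z_{j,L}).$$
By (2), $\mathrm{id}=\sum_j[\mathcal E_j][\mathcal M_j]$ on $D(\mathcal H_L)$. The terms with $j\ge1$ factor through $D(X\times P_L)=0$. Hence $[\mathcal E_0][\mathcal M_0]=\mathrm{id}$, so $[\mathcal E_0]$ is surjective. ∎

Propositions 1 and 3 prove Theorem B.

## 5. The hypothesis of Theorem A

The next lemma is the case $L=0$ of Theorem A, so every proof of that theorem must contain it.

We use the standard comparison with étale K-theory. Let $Z$ be smooth and projective over $\mathbb F_{q^2}$. (This field contains $\sqrt{-1}$, so $\ell=2$ is allowed.) By Thomason's descent theorem [Tn1, §4 and Appendix A], the $\ell$-completion of $L_{KU}K(Z)$ is the $\ell$-adic étale K-theory of $Z$. Its $\pi_0$ is a finitely generated $\mathbb Z_\ell$-module. The Chern character on $K_0(Z)$ extends to an isomorphism
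$$\pi_0\big((L_{KU}K(Z))^\wedge_\ell\big)\otimes\mathbb Q\ \simeq\ \bigoplus_iH^{2i}(Z,\mathbb Q_\ell(i));\tag{5}$$
see [F], [S], [Tn1]. By Hochschild–Serre, the right side surjects onto $H(Z)^{\mathrm{Gal}(\bar k/\mathbb F_{q^2})}$.

**Lemma 4.** *$T_{\rm nc}(\mathcal A_0)$ implies $T(X)$.*

*Proof.* Put $Z=X\otimes_k\mathbb F_{q^2}$ and $E=L_{KU}K(Z)$. K-theory takes semiorthogonal decompositions to direct sums, and each $\mathcal A_j$ is admissible in $\mathcal A_0$. So $K(Z)$ is a finite sum of retracts of $K(\mathcal A_0\otimes_k\mathbb F_{q^2})$. The hypothesis therefore kills the last term of the completion sequence [B, Prop. 2.5]
$$0\to\mathrm{Ext}(\mathbb Z/\ell^\infty,\pi_0E)\to\pi_0(E^\wedge_\ell)\to\mathrm{Hom}(\mathbb Z/\ell^\infty,\pi_{-1}E)\to0 .$$

It follows that the cokernel of $\pi_0E\to\pi_0(E_\ell^\wedge)$ is $\mathrm{Ext}(\mathbb Z[1/\ell],\pi_0E)$, which is $\ell$-divisible. By Nakayama's lemma, the image of $\pi_0E$ generates $\pi_0(E^\wedge_\ell)$ over $\mathbb Z_\ell$.

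Since $KU$-localization is a rational equivalence, $\pi_0E\otimes\mathbb Q=K_0(Z)\otimes\mathbb Q$. By (5), Chern characters of vector bundles on $Z$ thus span $H(Z)^{\mathrm{Gal}(\bar k/\mathbb F_{q^2})}$ over $\mathbb Q_\ell$. These are algebraic classes. Averaging over $\mathrm{Gal}(\mathbb F_{q^2}/k)$ gives $T(X)$. ∎

**Proof of Theorem A.** By Lemma 4, $T(X)$ holds. If $L=0$, then $X_L=X$ and $Y_L=\varnothing$, so both conjectures hold. If $L\ne0$, Theorem B gives $D(X_L)\simeq D(Y_L)$, so one group vanishes exactly when the other does. ∎

## 6. A remark on noncommutative duals

Tabuada remarks that $Y$ may be replaced by a noncommutative variety, with $T_{\rm nc}$ in the conclusion. Kuznetsov's theorem is not needed for this variant either. Thomason's full criterion is needed, since the conclusion is now stated in K-theoretic terms. It says that $T_{\rm nc}(\operatorname{perf}(Z))$ is equivalent to the Tate conjecture for $Z$ over all finite extensions of $k$.

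The noncommutative dual is the category $\mathcal C=\langle\iota^*\mathcal B_1,\dots,\iota^*\mathcal B_{m-1}\rangle^\perp$. Its linear section $\mathcal C_L\subseteq\operatorname{perf}(\mathcal H_L)$ is the thick subcategory generated by $u^*\mathcal C$. For $L\neq 0$, the proof of Lemma 2 with $(Z_0,\mathcal B_0,F_0)=(\mathcal H,\mathcal C,\mathrm{id})$ and $S=\operatorname{Spec}k$ gives
$$\operatorname{perf}(\mathcal H_L)=\langle\mathcal C_L,\ \mathcal A_1(1)\boxtimes\operatorname{perf}(P_L),\dots,\mathcal A_{m-1}(m-1)\boxtimes\operatorname{perf}(P_L)\rangle .$$

Assume $T_{\rm nc}(\mathcal A_0)$. Each component after the first decomposes into $r$ copies of some $\mathcal A_j$. Additivity therefore gives $T_{\rm nc}(\mathcal C_L)\Leftrightarrow T_{\rm nc}(\operatorname{perf}(\mathcal H_L))$. By Thomason's criterion, Lemma 4 and Proposition 1, this is equivalent to the Tate conjecture for $X_L$ over all finite extensions of $k$.
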